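# Constant-Factor Depth Guarantees for Permutation Circuit Synthesis Across Generic Topologies

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper studies the synthesis of shallow permutation circuits when the coupling graph is part of the input. Villar et al. trained a single reinforcement learning model for the topologies contained in a 5×5 lattice and assessed it empirically. Proven constant-factor guarantees on depth have covered only special graphs, such as paths, rings, subdivided stars and lattices of bounded width. We give one algorithm for all connected planar coupling graphs of bounded degree. For every permutation, it returns in expected polynomial time a SWAP circuit whose depth is within a constant factor of the optimum for that permutation. It also returns a lower bound that certifies this. The factor is an absolute constant over all connected subgraphs of square and heavy-hex lattices, whatever their size and pattern of defects. The main new ingredient is a theorem that rounds fractional combinations of short cycles in a planar graph while preserving their net flow exactly. The result is theoretical, and the constant is large.

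## 1 Introduction

A quantum processor applies two-qubit gates only along the edges of its coupling graph, so a compiler must repeatedly rearrange qubits with SWAP gates. The number of parallel SWAP layers determines how long each rearrangement takes. Minimizing it is known as routing via matchings (Alon, Chung, and Graham 1994) or parallel token swapping. The problem is NP-hard even on trees (Aichholzer et al. 2022).

Learned methods work well on small devices. Kremer et al. (2024) trained a reinforcement learning (RL) model for each topology. Villar et al. (2025) replaced these by one model that masks the unavailable edges of a 5×5 lattice. That model is tied to the lattice on which it was trained and has no worst-case guarantee. Its quality also drops on a ring, a shape that was missing from its training data.

Methods with guarantees have other limits. The number of swaps can be approximated within a factor of 4 on every graph (Miltzow et al. 2016), but this does not control the ratio for depth. Depth $3n/2+O(\log n)$ is achievable on every connected graph with $n$ vertices (Zhang 1999), which can be far above the optimum of a given instance. On paths, depth $\mathrm{OPT}+1$ is achievable (Kawahara, Saitoh, and Yoshinaka 2017).

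The closest work is that of Bansal, Günlük, and Shapley (2025). They obtain constant factors on rings and subdivided stars, and depth $2\,\mathrm{OPT}+2h$ on a full rectangular lattice with shorter side $h$. They leave more complex topologies, including heavy-hex, to further research. The bounded-stretch results in motion planning (Demaine et al. 2019; Fekete et al. 2024) allow a whole cycle to rotate in one step, which SWAP circuits cannot do.

In this paper, we obtain a constant factor on every connected planar graph of bounded degree. As in the packet routing algorithm of Srinivasan and Teo (2001), we solve a linear program, round it, and schedule the resulting walks. The additional difficulty is that a SWAP circuit crosses every edge equally often in both directions. Ordinary rounding destroys this equality, and we use planarity to restore it at constant-factor cost.

Section 2 describes the relaxation, the rounding and the scheduling. Section 3 proves the main theorem and compares it with earlier methods. Section 4 discusses limitations and open questions.

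## 2 Materials and Methods

### 2.1 Permutation Synthesis With Balanced Flows

Let $G$ be a connected simple graph with $n$ vertices and maximum degree at most $\Delta$, where $\Delta\ge2$. Every vertex holds a token, named after its initial vertex. A circuit is a sequence of matchings along which tokens are swapped, and its depth is the number of matchings. We write $\mathrm{OPT}(G,\pi)$ for the least depth of a circuit that takes each token $x$ to $\pi(x)$. Products of permutations act from right to left. Constants hidden in $O(\cdot)$ depend only on $\Delta$.

For a collection of walks we use the following terms.

- The *load* of an edge is the number of steps along it, in either direction.
- The *flux* on an arc $(u,v)$ is the number of steps from $u$ to $v$ minus the number from $v$ to $u$.
- The collection is *balanced* if its flux is zero everywhere.
- Its *cost* is the maximum of all walk lengths and all edge loads.

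A *system* for $\pi$ consists of a walk from $x$ to $\pi(x)$ for every $x$, together with any multiset of extra closed walks.

For an integer $T\ge0$, the relaxation $\mathrm{LP}(T)$ asks, for every token $x$, for a probability distribution on the walks from $x$ to $\pi(x)$ with at most $T$ steps. The expected total flux must be zero, and every expected edge load must be at most $2T$.

This is a linear program of size polynomial in $n$ and $T$: represent each distribution as a unit flow through $T+1$ copies of the vertex set, with waiting allowed. Path decomposition then gives distributions of polynomial support.

Let $T^*$ be the least feasible $T$. The token trajectories of a circuit of depth $T$ satisfy $\mathrm{LP}(T)$, so

$$T^*\le \mathrm{OPT}(G,\pi)\le 3n. \tag{1}$$

The second inequality is from Alon, Chung, and Graham (1994). In particular, $T^*$ is computable in polynomial time.

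### 2.2 Tools

Besides König's theorem that a regular bipartite multigraph splits into perfect matchings, we use the following known results.

**(A) Iterated rounding** (Beck and Fiala 1981; Karp et al. 1987). Consider finitely many finite distributions on vectors of $\ell_1$ norm at most $t$. In polynomial time one can pick a vector from each support so that their sum is within $2t$ of the expected sum in every coordinate.

To recall the proof, suppose that $N>0$ probabilities are fractional. They belong to at most $N/2$ distributions. Fewer than $N/2$ coordinates have absolute entries summing to more than $2t$ over these $N$ vectors. We can therefore vary the fractional probabilities, preserving these coordinates and the total of each distribution, until one becomes integral. A coordinate that is no longer preserved changes by at most $2t$ from then on.

**(B) Gram–Schmidt walk** (Bansal, Dadush, Garg, and Lovett 2018). Let $W$ be a matrix with $p$ rows whose columns have Euclidean norm at most $s$, and let $x$ be a vector. In expected polynomial time one can round each $x_i$ up or down to an integer $y_i$ so that $\|W(y-x)\|_\infty=O(s\sqrt{\log 2p})$. This is their subgaussian bound combined with a union bound over the rows.

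**(C) Cut trees** (Gomory and Hu 1961). For a connected multigraph one can compute in polynomial time a tree on the same vertices such that deleting any tree edge $uv$ gives a minimum $u$–$v$ cut of the multigraph.

**(D) Planar tree decompositions** (see Eppstein 1999). For a planar graph of radius $r\ge1$, a tree decomposition with bags of size $O(r)$ can be found in polynomial time.

**(E) Local lemma** (Moser and Tardos 2010). Suppose that bad events are determined by independent variables, each event has probability at most $p$, and each shares variables with at most $D$ others. If $ep(D+1)\le1$, an assignment avoiding all of them can be found in expected polynomial time, provided the variables can be sampled and the events tested efficiently.

**(F) Chernoff bound.** If $X$ is a sum of independent variables in $[0,1]$, $\mathbb EX\le\mu$ and $0<\varepsilon\le1$, then $\Pr[|X-\mathbb EX|>\varepsilon\mu]\le2e^{-\varepsilon^2\mu/3}$.

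### 2.3 Rounding

In this subsection $G$ is planar. Fix an embedding, a root vertex $r$ on the outer face, and an integer $L\ge3$.

We describe circulations by functions on faces, as in Hassin (1981). For such a function $g$, let $\partial g$ assign to each arc the value on its left minus the value on its right. For a simple cycle $A$, let $1_A$ be the indicator of the faces inside $A$. Then $\partial1_A$ is the flux of one counterclockwise traversal of $A$.

A *family* $F$ is a list of simple cycles $A$ of length at most $L$, with nonzero rational weights $x_A$ of either sign. We require $\sum_{A\ni e}|x_A|\le2L$ for every edge $e$. The *height* of $F$ is
$$h_F=\sum_{A\in F}x_A1_A.$$
Two faces belong to the same *cell* if they lie inside the same cycles of $F$.

A *realization over $F$* of an integer function $g$ on faces is a multiset of directed simple cycles with total flux $\partial g$. Each of these cycles must have length at most $2L$ and use only edges of cycles in $F$. We call $F$ *$C$-roundable* if, for any given rational $\theta$, we can construct a realization of $\lfloor h_F+\theta\rfloor$ over $F$ with load at most $C$. It suffices to consider $0\le\theta<1$.

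The goal is $O(L)$-roundability, with no dependence on $n$. We first show how to realize small errors.

**Lemma 1.** *Let $F$ have $q$ cells. Let $g$ be an integer function that is constant on cells and satisfies $|g|\le B$. Then $g$ has a realization over $F$ of load $O(B\min\{L,\log 2q\})$.*

*Proof.* Form a multigraph $H$ on the cells, with one edge for each edge of $G$ whose sides lie in different cells. These are exactly the edges of the cycles in $F$. The graph $H$ is connected, because the dual of $G$ is. Any two cells are separated by a cycle of $F$, and hence by a cut of $H$ with at most $L$ edges.

Root a cut tree of $H$, given by (C). Let $D_v$ be the set of descendants of $v$, including $v$. At most $L$ edges of $H$ leave each $D_v$.

Give every non-leaf $v$ a preferred child $p(v)$, to be chosen below, and call the edges to its other children *light*. Put $N_v=D_v\setminus D_{p(v)}$, and $N_v=\{v\}$ for a leaf. At most $2L$ edges of $H$ leave $N_v$. Thus $\partial1_{N_v}$ splits into edge-disjoint directed simple cycles of length at most $2L$.

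Let $a(u)$ be the upper end of the first light edge on the path from $u$ to the root. The nodes $v$ with $u\in N_v$ are exactly $u,a(u),a(a(u)),\dots$. Setting $g(a(v))=0$ when $a(v)$ does not exist, we obtain the telescoping identity
$$g=\sum_v\bigl(g(v)-g(a(v))\bigr)1_{N_v}.$$
This gives a realization whose coefficients have absolute value at most $2B$.

An edge $uw$ of $H$ leaves $N_v$ only if $v\in\{u,w\}$ or $v$ is the upper end of a light edge on the tree path from $u$ to $w$. It remains to bound the number of light edges on this path. We give two rules for choosing $p$ and use the better one.

The first rule prefers the child with the most descendants (Sleator and Tarjan 1983). It leaves at most $2\log_2q$ light edges on any path.

For the second rule, let $\mathrm{low}(c)$ be the least depth of the lowest common ancestor of the two ends of an edge of $H$, over all edges with an end in $D_c$. Prefer a child that minimizes $\mathrm{low}$.

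Let $z$ be the lowest common ancestor of $u$ and $w$. If $u\ne z$, let $y$ be the child of $z$ towards $u$. Consider a light edge from a child $c$ to its parent $v$ on the path from $u$ to $y$. Then
$$\mathrm{low}(p(v))\le\mathrm{low}(c)\le\mathrm{depth}(z),$$
so some edge of $H$ goes from $D_{p(v)}$ to the complement of $D_y$. The sets $D_{p(v)}$ arising in this way are disjoint, so these edges of $H$ are distinct. At most $L$ edges leave $D_y$. Hence there are at most $L+1$ light edges between $u$ and $z$, and likewise between $w$ and $z$. ∎

**Lemma 2.** *A family of $k\ge1$ cycles is $\bigl(2L+O(\sqrt L\log^3(2kL))\bigr)$-roundable.*

*Proof.* Put $\ell=\log(2kL)$. The graph $H$ above has at most $kL$ edges. Take a tour of a spanning tree of $H$ that starts in the cell of the outer face and traverses each tree edge twice. It has at most $2kL$ steps, and each cycle of $F$ is crossed in at most $2L$ of them.

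Build a matrix with a column for each $A\in F$ and two kinds of rows.

- For each dyadic interval of tour steps, the entry is the change in $1_A$ over that interval.
- For each edge of $H$, the entry is $\mathrm{sign}(x_A)$ if $A$ uses the edge, and zero otherwise.

There are $O(kL)$ rows. Each column has $O(L\ell)$ nonzero entries, all equal to $\pm1$. By (B), we can round the weights to integers $y_A$ with error $O(\sqrt L\,\ell)$ in every row.

Take $|y_A|$ copies of each $A$, oriented by the sign of $y_A$. By the edge rows, these have load at most $2L+O(\sqrt L\,\ell)$.

Every cell is reached by a prefix of the tour, and a prefix is a disjoint union of $O(\ell)$ dyadic intervals. Hence
$$g=\lfloor h_F+\theta\rfloor-\sum_Ay_A1_A$$
is bounded by $O(\sqrt L\,\ell^2)$. It is integer and constant on cells, so Lemma 1 realizes it with load $O(\sqrt L\,\ell^3)$. ∎

The *intersection graph* of a family joins two cycles when they share a vertex. Its connected components are called the *components* of the family.

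**Lemma 3.**

*(a) If every component of $F$ is $C$-roundable, then so is $F$.*

*(b) Let $F_1,F_2$ be $C$-roundable families whose cycles occur in $F$, possibly with other weights. If $|h_F-h_{F_1}-h_{F_2}|\le1$, then $F$ is $(2C+O(L))$-roundable.*

*Proof.* (a) Let $U_i$ be the union of the cycles of a component $F_i$. It is connected and disjoint from every other cycle of $F$. Therefore $h_F-h_{F_i}$ takes one value $c_i$ on all faces incident with $U_i$. On the edges of $U_i$,
$$\partial\lfloor h_F+\theta\rfloor=\partial\lfloor h_{F_i}+c_i+\theta\rfloor.$$
The right side vanishes outside $U_i$, and the left side vanishes outside $\bigcup_iU_i$. We can thus add the realizations for the components, and these use disjoint sets of edges.

(b) The function $\lfloor h_F+\theta\rfloor-\lfloor h_{F_1}\rfloor-\lfloor h_{F_2}\rfloor$ is integer, constant on the cells of $F$, and bounded by 4. Lemma 1 realizes it with load $O(L)$. ∎

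**Proposition 4 (planar rounding).** *Every family with $\sum_{A\ni e}|x_A|\le L$ on all edges is $O(L)$-roundable, in expected time polynomial in $L$ and the input length. In particular, if $\partial h_F$ is integer, it is exactly the flux of a multiset of directed cycles with lengths at most $2L$ and load $O(L)$.*

*Proof.* We reduce to Lemma 2 in three steps.

*Step 1: bands.* We use the layering of Baker (1994). Put a cycle in band $j$ if its distance from $r$ lies in $[jL,(j+1)L)$. All its vertices then have distance in $[jL,(j+2)L)$, so cycles in different bands of the same parity are disjoint. Split $F$ by parity using Lemma 3(b), and then apply Lemma 3(a). We may now assume that $F$ is nonempty and lies in one band $j$.

*Step 2: few cycles at each vertex.* Let $M=12\Delta L^2$. Round each $Mx_A$ up or down to an integer $y_A$ using (A), with two coordinates per edge. One records the error in flux, and the other records the error in total absolute weight. Each error vector has $\ell_1$ norm at most $2L$, so the total error in each coordinate is at most $4L$.

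Let $F'$ have the weights $y_A/M$, omitting zeros. Its absolute weights sum to at most $L+4L/M\le2L$ on each edge, so it is a family. Every vertex lies on at most $\rho=2\Delta LM$ of its cycles.

We claim that $\varepsilon=h_F-h_{F'}$ satisfies $|\varepsilon|\le1$. We know that $|\partial\varepsilon|\le4L/M=1/(3\Delta L)$. Also, $\varepsilon$ is constant on cells of $F$, and every cell contains a face incident with a vertex $v$ of some cycle in $F$.

Follow a shortest path from $v$ towards $r$ until it reaches $r$ or a vertex at distance less than $jL$. This path has at most $3L$ vertices. At its last vertex there is a face with $\varepsilon=0$. For $j=0$ this is the outer face. For $j\ge1$ any incident face will do, since that vertex is joined to $r$ without meeting a cycle of $F$. The faces incident with the path are connected in the dual through the at most $3\Delta L$ edges incident with the path. The claim follows.

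*Step 3: small components.* The intersection graph $J$ of $F'$ has maximum degree at most $D=L\rho$. Delete the vertices of $G$ at distance at least $(j+2)L$ from $r$, and contract those at distance less than $jL$. The result is planar and has radius at most $2L$. Apply (D), and replace each bag by the set of cycles meeting it. This gives a tree decomposition of $J$ with bags of size at most $b=O(L\rho)$.

Such a graph has a two-coloring with small monochromatic components (Alon, Ding, Oporowski, and Vertigan 2003). For completeness, here is a recursive construction. A call receives a connected induced subgraph $Z$, a nonempty set $S\subseteq Z$ with $|S|\le2bD$, and a color. The initial calls are on the components of $J$, with $S$ a single vertex.

In the decomposition restricted to $Z$, mark a bag containing each vertex of $S$, and close the marked set under lowest common ancestors. Give the color to the union $X$ of the marked bags. At most $2|S|$ bags are marked, so $|X|\le4b^2D$. Every unmarked component of the decomposition tree adjoins at most two marked bags. Thus each component of $Z-X$ has at most $2b$ neighbors in $X$, and at most $2bD$ of its vertices are adjacent to $X$. Recurse on it with these vertices as $S$ and with the other color. Edges between different sets $X$ join only a parent call and a child call, so each monochromatic component lies within one set $X$.

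Let $F_1,F_2$ be the two color classes of $F'$. Their components contain $(\Delta L)^{O(1)}$ cycles, so Lemma 2 makes each component $O(L)$-roundable. Lemma 3(a) extends this to $F_1$ and $F_2$. Lemma 3(b), with the bound $|\varepsilon|\le1$, extends it to $F$. Every construction used takes expected polynomial time.

Finally, $h_F$ vanishes on the outer face. If $\partial h_F$ is integer, then so is $h_F$, and we take $\theta=0$. ∎

### 2.4 Scheduling

We now turn a balanced system into a circuit. Planarity plays no role here. There are no empty vertices, so moving some tokens necessarily displaces others. We arrange that repairing these displacements is an instance of half the cost. The idea of borrowing qubits as workspace appears in the ancilla removal of Freedman, Haah, and Hastings (2022).

Define
$$m=\Delta K,\qquad d=\Delta m,\qquad\lambda=54dm,\qquad R=\lambda^8,\qquad\kappa=3\lceil100\log_2\lambda\rceil,$$
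where $K=K(\Delta)$ is a sufficiently large integer. Since $\kappa$ grows logarithmically in $K$, we may require $K\ge\kappa+3$. If $n<K$, every permutation can be routed in constant depth, so assume $n\ge K$.

Partition $G$ into connected *clusters* with between $K$ and $m$ vertices. To do so, repeatedly detach a minimal rooted subtree with at least $K$ vertices from a spanning tree, and merge the remainder into the last one. Let $[x]$ be the cluster of $x$. Let $Q$ be the graph of adjacent clusters, which has maximum degree at most $d$.

In the rest of this subsection, walks lie in $Q$, and a system for $\sigma$ joins $[x]$ to $[\sigma x]$ for each $x$. Projecting a system from $G$ to $Q$ preserves balance and multiplies its cost by at most $d$. Each cluster has a designated *main* vertex and a different *spare* vertex. A system is *primary* if all non-main vertices are fixed and have empty walks.

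We use two elementary facts. First, a cyclic permutation is a product of two involutions on its support. Second, an involution whose pairs are at distance $O(1)$ in $G$ has depth $O(1)$. Indeed, the ends of a path with $k$ edges can be exchanged by $2k-1$ swaps that restore its interior. Each short path meets $O(1)$ others, so the paths split into $O(1)$ classes of disjoint paths.

**Lemma 5.** *If $\sigma$ has a system of cost at most $T$, then $\sigma=\iota_1\cdots\iota_s\sigma'$ with $s=O(1)$, where:*

- *$\sigma'$ has a primary system of cost at most $mT$, with the same multiset of steps and the same extra closed walks;*
- *each $\iota_i$ is an involution whose pairs are joined by a collection of walks of cost $O(T)$.*

*Proof.* Form a bipartite multigraph on two copies of the clusters, with an edge from $[x]$ to $[\sigma x]$ for each token. Add $m-|c|$ dummy edges from each cluster $c$ to itself, carrying empty walks. Split the edges into perfect matchings $\rho_1,\dots,\rho_m$, which we view as colors and also as permutations of the main vertices.

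At each cluster $c$, the same $|c|$ colors occur on real outgoing edges and on real incoming edges. Label the vertices of $c$ by these colors. Let $\gamma_k$ exchange the main vertex with the vertex labeled $k$ in every cluster that has one. Then $\gamma_k\rho_k\gamma_k$ performs matching $k$ on the vertices labeled $k$. Hence
$$\sigma=\beta\,(\gamma_m\rho_m\gamma_m)\cdots(\gamma_1\rho_1\gamma_1)\,\alpha$$
for some permutations $\alpha,\beta$ that preserve clusters. Each of these is a product of two cluster-preserving involutions.

Move all the cluster-preserving involutions to the left using $\xi\gamma=(\xi\gamma\xi^{-1})\xi$, where $\xi$ is a partial product of the $\rho_k$. What remains is $\sigma'=\rho_m\cdots\rho_1$. Concatenation gives $\sigma'$, and each $\xi$, a primary system of cost at most $mT$. A pair of $\xi\gamma\xi^{-1}$ has the form $(\xi x,\xi y)$ with $[x]=[y]$. It is joined by the reversed walk of $x$ followed by the walk of $y$. ∎

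**Lemma 6.** *A permutation with a balanced system of cost $O(1)$ has a circuit of depth $O(1)$.*

*Proof.* Prefix each extra closed walk to the walk of a token in its first cluster. Only $O(1)$ nonempty walks meet a cluster, so the cost stays bounded. By Lemma 5, we may then assume that the permutation $\sigma$ has a primary system with no extra walks.

Take a matching of $Q$ whose edges have positive load. By balance, we can remove one step in each direction from each of its edges. This cuts the walks into pieces, some possibly empty. In each matched cluster, one piece acquires a new end and one acquires a new start. Assign both to the spare vertex. The pieces form a balanced system for a permutation $\sigma'$.

Let $\mu$ exchange spare vertices along the matching. For a main token $x$, let $z_1,\dots,z_p$ be the spare vertices at the heads of its removed steps, in order. Then $\mu\sigma'$ maps
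$$x\mapsto z_1\mapsto\cdots\mapsto z_p\mapsto\sigma x.$$
The cycles $(x\,z_1\cdots z_p)$ are disjoint. If $\eta$ is their product, then $\mu\sigma'=\sigma\eta$, so $\sigma=\mu\sigma'\eta^{-1}$. Every cycle of $\mu$ and $\eta$ has bounded diameter, so both have bounded depth. Apply Lemma 5 to $\sigma'$ to return to a primary system.

Properly color the edges of $Q$ with $2d$ colors, and repeat this operation on the color classes. Loads never increase, so all steps are gone after $O(1)$ repetitions. Walk lengths grow by a factor of at most $m$ per repetition and therefore stay bounded. A primary system with no steps belongs to the identity. ∎

A *route* is a simple path in $Q$, or a directed simple cycle with a chosen first cluster. The *windows* are the time intervals $[iR,(i+1)R)$. The next lemma adapts the proof by Rothvoß (2013) of the theorem of Leighton, Maggs, and Rao (1994). His conditional expectations and his way of spreading out delays are used here to control flux as well as load.

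**Lemma 7.** *Consider routes of cost at most $T$, where $T\ge R$ is an integer. Their steps can be given integer times in $[0,(\lambda+6)T)$ such that:*

1. *each step of a route follows the previous one after 1, 2 or 3 time units;*
2. *at most $\kappa/3$ steps enter any cluster at any one time;*
3. *each arc is used at most $R$ times per window;*
4. *if the routes are balanced and $f_i$ is the flux in window $i$, then $\sum_i\|f_i\|_\infty\le27T/\lambda$.*

*Proof.* Put $R_k=R^{2^k}$, and choose $s$ with $R_s\le T<R_{s+1}$.

*Random times.* Each route independently draws $Z$ uniformly from $\{0,\dots,\lambda T-1\}$. For $0\le k\le s$ and $b\ge0$, it also draws independent variables $U_{k,b}$ uniformly from $\{0,\dots,R_k-1\}$. We say that $U_{k,b}$ has level $k$ and $Z$ has level $s+1$.

Let $u_k(j)$ count the odd multiples of $2^k$ in $[1,j]$, and set
$$t_{k,b}(j)=\max\{0,\;2R_k-|u_k(j)-2R_kb|\}.$$
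Step $j$ of the route receives the time
$$\tau_j=Z+2j+\sum_{k=0}^s\sum_{b\ge0}\min\{U_{k,b},t_{k,b}(j)\}.$$

For fixed $k$ and $j$, at most two values $t_{k,b}(j)$ are positive, and they sum to $2R_k$. So at least one variable of each level enters $\tau_j$ untruncated. When $u_k$ increases, one of these values rises by one and another falls by one, so the level-$k$ sum changes by at most one. At each $j$, at most one $u_k$ increases. This proves property 1. Also $0\le\tau_j-Z\le6T$.

Let $X(a,t)$ count the steps on arc $a$ at time $t$. Then $\mathbb EX(a,t)\le1/\lambda$. For $6T\le t<\lambda T$, each step has time $t$ with probability exactly $1/(\lambda T)$. In this range, opposite arcs therefore have equal expectations if the routes are balanced.

We fix the variables one level at a time, from $s+1$ down to 0. When fixing level $k+1$, we require that every conditional expectation of an $X(a,t)$ changes by at most $R_k^{-1/4}$. Before level 0 is fixed, the total change is then at most $2\lambda^{-2}$, and all these expectations are at most $2/\lambda\le1/d$.

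*Dependencies.* Suppose that level $k\le s$ is about to be fixed. Every possible time of a step has conditional probability at least $\prod_{i\le k}R_i^{-2}\ge R_k^{-4}$. So a step has at most $R_k^4$ possible times, and at most $R_k^4$ steps can contribute to a given $X(a,t)$. One level-$k$ variable affects at most $2^{k+3}R_k\le R_k^2$ steps. Thus a pair $(a,t)$ shares level-$k$ variables with at most $2R_k^{10}$ pairs. At level $s+1$ the count is at most $T\cdot T\cdot(\lambda+6)T\le2R_{s+1}^{10}$.

*Fixing level $k+1$.* Level $k$ is still random, and a route uses an arc at most once. The new conditional expectation of $X(a,t)$ is therefore a sum of independent terms in $[0,1/R_k]$, one per route. Its mean is the old conditional expectation, which is at most 1. By (F), it changes by more than $R_k^{-1/4}$ with probability at most $2e^{-\sqrt{R_k}/3}$. There are at most $2R_k^{20}$ dependencies, so (E) applies for large $\lambda$. The conditional expectations can be computed by enumerating polynomially many outcomes for each step.

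*Fixing level 0.* We exclude two kinds of events.

- The number of uses of an arc in a window differs from its conditional expectation by more than $R/\lambda^2$. By (F), this has probability at most $2e^{-\sqrt R/3}$.
- At least $\kappa/3$ steps enter a cluster at a given time. A route enters a cluster at most once, so this count is a sum of independent indicators with mean at most 1. The probability is at most $1/(\kappa/3)!\le2\lambda^{-100}$.

Each event involves at most $R$ pairs $(a,t)$, and each pair occurs in two events. So there are at most $4R^{11}=4\lambda^{88}$ dependencies, and (E) applies again. This proves property 2.

Each arc count in a window is now within $3R/\lambda^2$ of its original expectation, which is at most $R/\lambda$. This proves property 3.

For balanced routes, a window inside $[6T,\lambda T)$ has $\|f_i\|_\infty\le6R/\lambda^2$. Any other window has $\|f_i\|_\infty\le R/\lambda+3R/\lambda^2$. The windows that meet the time range have total length at most $(\lambda+7)T$, and those of the second kind have total length at most $15T$. Hence
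$$\sum_i\|f_i\|_\infty\le\frac{6(\lambda+7)T}{\lambda^2}+\frac{15T}{\lambda}\le\frac{27T}{\lambda}.\qquad∎$$

**Lemma 8.** *Consider routes as in Lemma 7, with each cluster an endpoint of at most two paths. Suppose that each path, possibly empty, is assigned its own token in its first cluster. Then a circuit of depth $O(T)$ takes every assigned token to the last cluster of its path.*

*If the routes are balanced, the initial and final clusters of the other tokens are joined by a balanced collection of walks of cost at most $27dT/\lambda$.*

*Proof.* Take the times from Lemma 7. At every window boundary we maintain two conditions. Each assigned token is in the cluster that its path has reached. Each cycle that has begun but not ended has its own unassigned token, called its *carrier*, in the cluster that the cycle has reached.

Call assigned tokens and carriers *busy*, and all others *free*. A route in progress entered its current cluster within the last three time units. So at a boundary, each cluster has at most $\kappa+2<K$ busy tokens.

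For window $i$, we specify walks in three stages.

1. Busy tokens follow their routes. A carrier whose cycle ends becomes free.
2. Free tokens make *correction steps* of total flux $-f_i$.
3. Each cycle that begins in this window and ends later takes a free token from its first cluster as its carrier, and advances it.

Cycles that lie entirely within the window become extra closed walks. The total flux is zero.

We check that enough free tokens exist. Let $a_c\ge1$ be the number of free tokens in cluster $c$ after stage 1. Let $b_c$ be $a_c$ plus the net inflow of $-f_i$ at $c$. Zero total flux gives
$$b_c-\#\{\text{carriers taken from }c\text{ in stage 3}\}+\#\{\text{busy tokens due in }c\text{ at the next boundary}\}=|c|.$$
Hence $b_c\ge1$, and $b_c$ tokens suffice for stage 3.

For stage 2, represent $-f_i$ by $|f_i(e)|$ parallel arcs on each edge $e$. All in-degrees and out-degrees are at most $D=d\|f_i\|_\infty$. Add fictitious arcs from clusters with excess in-degree to clusters with excess out-degree until the two degrees agree everywhere. Then add loops until all degrees equal $D$. König's theorem splits the arcs into $D$ rounds, each with one arc leaving and one entering every cluster.

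In each round, move a free token along every real arc. A cluster with no fictitious outgoing arc never gains in its number of free tokens, and one with no fictitious incoming arc never loses. Every cluster is of at least one of these types. Its count thus moves monotonically from $a_c$ to $b_c$ and stays positive, so a token is always available. Each token makes at most $D$ correction steps.

Every cluster ends with its original number of tokens, which we assign to its vertices arbitrarily. This defines a permutation with a balanced system of cost $O(dR)=O(1)$. Lemma 6 implements it in constant depth, and there are $O(T)$ windows.

Carrying a cycle returns a token to the cluster from which it was taken. The correction steps of an unassigned token therefore concatenate to a walk from its initial cluster to its final one. These walks have cost at most $d\sum_i\|f_i\|_\infty$ and flux $-\sum_if_i$. For balanced routes, the cost is at most $27dT/\lambda$ and the flux is zero. ∎

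**Proposition 9.** *From a balanced system of cost $T$ for $\sigma$, in $G$ or in $Q$, one can construct a circuit for $\sigma$ of depth $O(T)$ in expected time polynomial in $n$ and $T$. For a system in $Q$ we assume $T\ge1$.*

*Proof.* A system of cost zero in $G$ belongs to the identity. Otherwise we work in $Q$. Lemma 6 handles cost at most $R$, so let $T>R$. Write $\sigma=\iota_1\cdots\iota_s\sigma'$ using Lemma 5.

Consider one involution $\iota_i$. Each of its pairs shares a cluster with fewer than $2m$ other pairs. Split the pairs into $2m$ classes within which different pairs share no cluster.

For each pair $(x,y)$ in a class, shorten its walk to a simple path and assign that path to $x$. Assign an empty path to $y$. Lemma 8 brings the two tokens of every pair into one cluster in depth $O(T)$. Exchange them there in constant depth, and then run the first circuit backwards. This exchanges the pairs of the class and restores all other tokens. Hence all the $\iota_i$ together take depth $O(T)$.

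Next, decompose the primary system of $\sigma'$ into one simple path for each main token and a multiset of simple cycles. Discard closed walks of length two. The resulting routes are balanced and have cost at most $mT$. Lemma 8 gives a circuit of depth $O(T)$, which implements some permutation $\xi$.

It remains to implement $\sigma'\xi^{-1}$. The main tokens are already in their target clusters. Every other token must return to its initial vertex, so it can take the reverse of its walk from Lemma 8. This is a balanced system of cost at most
$$27dmT/\lambda=T/2.$$
We recurse on it. The depths form a geometric series with sum $O(T)$, and each of the $O(\log T)$ rounds takes expected polynomial time. ∎

## 3 Results

The two procedures combine to give the main result.

**Theorem 10.** *For every $\Delta$ there is a constant $c_\Delta$ and a randomized algorithm with the following property. Given a connected planar graph $G$ of maximum degree at most $\Delta$ and a permutation $\pi$ of its vertices, it computes in expected polynomial time the number $T^*$ and a SWAP circuit for $\pi$ such that*
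$$T^*\;\le\;\mathrm{OPT}(G,\pi)\;\le\;\mathrm{depth}\;\le\;c_\Delta T^*.$$
*The circuit uses no ancillas. Its correctness and its depth bound hold on every run.*

*Proof.* Compute $T=T^*$ and a solution $(p_x)$ of $\mathrm{LP}(T)$. If $T=0$, then $\pi$ is the identity. Otherwise apply (A) to the edge-load vectors of the walks, which have $\ell_1$ norm at most $T$. This selects one walk $P_x$ for each token, with total load at most $4T$.

The flux $\varphi$ of the selected walks is integer, but it need not vanish. Since the fractional solution is balanced,
$$\varphi=\sum_x\sum_Wp_x(W)\bigl(\mathrm{flux}(P_x)-\mathrm{flux}(W)\bigr).$$
Each difference is the flux of a closed walk of length at most $2T$, namely $P_x$ followed by the reverse of $W$. Split this closed walk into simple cycles, discarding closed walks of length two. Give each cycle the weight $p_x(W)$ if it is counterclockwise, and $-p_x(W)$ otherwise.

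We obtain a family $F$ with $\partial h_F=\varphi$, whose absolute weights sum to at most $4T+2T$ on each edge. Proposition 4, with $L=6T$, gives directed cycles of length at most $12T$, load $O(T)$ and flux exactly $\varphi$.

Add the reversals of these cycles to the walks $P_x$ as extra closed walks. This is a balanced system for $\pi$ of cost $O(T)$, and Proposition 9 turns it into a circuit of depth $O(T)$. Inequality (1) supplies the lower bound and shows that the running time is polynomial in $n$. ∎

**Corollary 11.** *One algorithm approximates the optimal SWAP depth within the absolute constant $c_4$ for every permutation on every connected subgraph of a square or heavy-hex lattice of any size.*

Table 1 compares this guarantee with earlier ones.

| Method | Topologies | Proven depth |
|---|---|---|
| Generic RL model (Villar et al. 2025) | Subgraphs of the trained 5×5 lattice | Empirical evaluation only |
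| Zhang (1999) | Connected graphs | $3n/2+O(\log n)$ |
| Kawahara et al. (2017) | Paths | $\mathrm{OPT}+1$ |
| Bansal, Günlük, and Shapley (2025) | Rings | $2\,\mathrm{OPT}+1$ |
| Bansal, Günlük, and Shapley (2025) | Subdivided stars with $h$ branches | $4\,\mathrm{OPT}+\min\{\mathrm{OPT},h\}+1$ |
| Bansal, Günlük, and Shapley (2025) | Full lattices with shorter side $h$ | $2\,\mathrm{OPT}+2h$ |
| Theorem 10 | All connected planar graphs of bounded degree | $O(\mathrm{OPT})$ |

*Table 1: Depth guarantees.*

The earlier bounds in the table give a ratio of $O(\sqrt n)$ on full square lattices and $O(n)$ on their general subgraphs. Theorem 10 makes both ratios constant.

The ring, which was the hardest benchmark for the generic RL model, shows why the balance constraint is needed. Let $\pi$ rotate an $n$-qubit ring by one position. Shortest paths have length one and load one. However, every walk from $x$ to $\pi(x)$ has signed displacement congruent to 1 modulo $n$. Zero expected flux forces some walk in the support to have displacement at most $1-n$. Since $n-1$ consecutive swaps implement the rotation, $T^*=\mathrm{OPT}=n-1$.

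For integral schedules this argument appears in Bansal, Günlük, and Shapley (2025). The same obstruction underlies the index theory of quantum cellular automata (Gross et al. 2012; Freedman and Hastings 2020). Theorem 10 shows that on planar graphs of bounded degree, the fractional constraints on length, load and balance determine the optimal depth up to a constant.

## 4 Discussion

We have shown that one synthesis algorithm, without training, achieves depth within a constant factor of optimal on every connected topology contained in a lattice. This removes the fixed lattice size of Villar et al. (2025) and gives a guarantee for every input. It also covers the heavy-hex and lattice topologies left open by Bansal, Günlük, and Shapley (2025).

There are two limitations. First, the constant produced by the proof is very large, mainly because of Lemma 6. We report no experiments and do not claim shallower circuits than learned models on devices with a few dozen qubits. The methods can be combined: returning the shallower of the two circuits keeps the guarantee and is never worse in depth than the learned model. The number $T^*$ also gives an efficiently computable lower bound against which any heuristic can be measured. Second, the guarantee concerns depth, and we do not prove a constant ratio for the number of swaps.

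Natural next steps are to reduce the constant and to control gate count together with depth. It also remains to determine whether the dependence on the degree can be removed, and which nonplanar graphs admit an analogue of Proposition 4.
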